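\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}
\let\wh=\widehat
\let\wt=\widetilde
\let\lam=\lambda
\let\e=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
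\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Frequency spaces for the Heisenberg and Engel groups]
{Frequency spaces for the Heisenberg and Engel groups, and an obstruction in higher step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bahouri, Chemin and Danchin proved that the Fourier transform of an integrable function on the Heisenberg group, written in the Hermite basis, extends continuously to an explicit complete metric space. We sharpen this theorem and study how far it extends. On the Heisenberg group we determine, up to a constant, the modulus of continuity of the Fourier kernel on the whole frequency space. We then prove the theorem in step three, for the Engel and Cartan groups. The completion is computed, and the kernel on its boundary is expressed through the motion of a pendulum.

For jet groups of arbitrary step, we show that every limit of the Fourier kernel is a finite sum of elementary kernels. Among jet groups, those of step two and the Engel group are the only ones for which the theorem holds with a distance that is H\"older continuous, with polynomial losses, in the parameters of the representation.
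\end{abstract}

\maketitle

\section*{Introduction}

On a locally compact Abelian group, the Fourier transform of an integrable function is a continuous function on the dual group, and it vanishes at infinity. On a noncommutative nilpotent Lie group, the Fourier transform is a field of operators over a dual which is not Hausdorff (see e.g.~\cite{CG}). One recovers a scalar function by taking the matrix coefficients of these operators in an eigenbasis of the sub-Laplacian. The set of indices is then called the frequency set. The difficulty is to understand the coefficients when the representation degenerates.

For the Heisenberg group~$\HH^d$, this was done by Bahouri, Chemin and Danchin~\cite{BCD}. They put a distance on the frequency set, computed the completion~$\wh\HH^d$, proved that the Fourier transform maps~$L^1(\HH^d)$ to~$\cC_0(\wh\HH^d)$, and found its values at the added points. They went on to treat tempered distributions in~\cite{BCD2}, and L\'evy~\cite{Levy} carried the construction over to groups of step two, where Hermite functions are still available.

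The first group of step three is the Engel group. There the harmonic oscillator is replaced by a family of quartic oscillators, whose eigenvalues and eigenfunctions are not explicit. Its frequency set was introduced by Bahouri, Barilari, Gallagher and L\'eautaud~\cite{BBGL}, who left open the problem of completing it. Degenerating representations of the Engel group and of its relatives have also been studied in order to describe group $C^*$-algebras (see~\cite{ALS,LT,RL}). Those works give limit sets in the dual and approximations in operator norm. This does not determine the coefficients in the eigenbasis, because the gaps between eigenvalues tend to zero.

The natural question is whether the theorem of~\cite{BCD} holds on every Carnot group, and with what modulus of continuity. We first find the exact modulus on~$\HH^d$ (Theorem~\ref{thH}). We then introduce a new distance on the frequency set of the Engel group and prove the whole theorem for it, with an explicit completion and explicit boundary values (Theorem~\ref{thE}). The Cartan group follows, so that all Carnot groups with two generators and step at most three are covered. In arbitrary step, we describe the limits of the Fourier kernel of jet groups (Theorem~\ref{thJ}). Finally, for distances of the kind used in~\cite{BCD} and here, the general question has a negative answer: the theorem fails for a group of step four with two generators, and for a group of step three with three generators. Theorem~\ref{thT} says exactly for which jet groups it holds.

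\section{Results}\label{s:results}

We keep the notation of~\cite{BCD}. A point of~$\HH^d$ is written $w=(Y,s)$, with $Y=(y,\eta)$ in~$\R^{2d}$. The $H_n$ are the normalized Hermite functions, and $H_{n,\lam}(z)=|\lam|^{d/4}H_n(|\lam|^{1/2}z)$. For $\wh w=(n,m,\lam)$ in $\wt\HH^d\eqdefa\N^{2d}\times(\R\setminus\{0\})$, put
$$
\Theta(\wh w,w)\eqdefa e^{is\lam}\cW(\wh w,Y)\with
\cW(\wh w,Y)\eqdefa\int_{\R^d}e^{2i\lam\langle\eta,z\rangle}H_{n,\lam}(z+y)H_{m,\lam}(z-y)\,dz.
$$
The Fourier transform is $\wh f_\HH(\wh w)=\int\overline{\Theta(\wh w,w)}f(w)\,dw$, and the distance is
$$
\wh d(\wh w,\wh w')\eqdefa|\lam(n+m)-\lam'(n'+m')|_1+|(m-n)-(m'-n')|_1+|\lam-\lam'|.
$$
The completion~$\wh\HH^d$ is obtained by adding the limits~$(\dot x,k)$ of $(\lam(n+m),m-n)$ as $\lam\to0$. The main theorem of~\cite{BCD} and its proof show that $\wh f_\HH$ belongs to~$\cC_0(\wh\HH^d)$ for $f$ in~$L^1(\HH^d)$, and that $\Theta(\cdot,w)$ extends continuously by
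\begin{equation}\label{KBCD}
\Theta((\dot x,k),w)=\prod_{j=1}^d\frac1{2\pi}\int_{-\pi}^\pi
e^{i\left(2|\dot x_j|^{1/2}(y_j\sin z+\eta_j\sgn(\dot x_j)\cos z)+k_jz\right)}dz.
\end{equation}
That proof works on bounded sets and gives no explicit modulus of continuity. Our first result gives the optimal one, on the whole space.

\begin{theorem}\label{thH}
{\sl There is $c_d>0$ such that, for all $w=(Y,s)$ in~$\HH^d$ and $0<\delta<1$,
\begin{equation}\label{modulus}
c_d\min\bigl\{1,\sqrt\delta\,|Y|+\delta|s|\bigr\}\le
\sup_{\wh d(\wh w,\wh w')\le\delta}|\Theta(\wh w,w)-\Theta(\wh w',w)|
\le8\sqrt{d\delta}\,|Y|+\delta|s|.
\end{equation}
Consequently, for $0<\alpha\le1$ and all $\wh w,\wh w'$ in~$\wh\HH^d$,
\begin{equation}\label{holder}
|\wh f_\HH(\wh w)-\wh f_\HH(\wh w')|\le C_d\,\wh d(\wh w,\wh w')^{\alpha/2}
\int_{\HH^d}(1+|Y|+|s|^{1/2})^\alpha|f(w)|\,dw.
\end{equation}
The exponent $\alpha/2$ is optimal for each~$\alpha$, and the exponent $1/2$ cannot be improved even for $f$ in~$\cC_c^\infty(\HH^d)$.}
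\end{theorem}

We now turn to higher step. Given integers $N,D\ge1$, consider the Lie algebra with basis $X$ and $Y_{l,i}$ ($0\le l\le N$, $1\le i\le D$) whose nonzero brackets are $[X,Y_{l,i}]=Y_{l+1,i}$ for $l<N$. The corresponding simply connected group~$G_{N,D}$ is the \emph{jet group} of step $N+1$ with $D+1$ generators. Thus $G_{1,1}$ is~$\HH^1$, the \emph{Engel group} is $\EE\eqdefa G_{2,1}$, and the $G_{N,1}$ are the model filiform groups. We write
$$
g=\exp\Bigl(\sum_{l,i}y_{l,i}Y_{l,i}\Bigr)\exp(xX)\with x\in\R,\quad y_0,\dots,y_N\in\R^D.
$$
The Haar measure is $dg=dx\,dy$, and the sub-Laplacian is $\Delta=X^2+\sum_iY_{0,i}^2$.

Each nonconstant polynomial $P:\R\to\R^D$ of degree at most~$N$ defines an irreducible unitary representation on~$L^2(\R)$, namely
$$
U^P_gu(\theta)\eqdefa\exp\Bigl(i\sum_{l=0}^Ny_l\cdot P^{(l)}(\theta)\Bigr)u(\theta+x).
$$
It turns $-\Delta$ into $L_P\eqdefa-\partial_\theta^2+|P|^2$. This operator has simple eigenvalues $E_0(P)<E_1(P)<\cdots$ and an orthonormal basis of real eigenfunctions~$\psi_m^P$. As for Hermite functions, we take $\psi^P_m$ positive near~$+\infty$. The Fourier kernel and the Fourier transform are
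$$
\cV(n,m,P;g)\eqdefa(U_g^P\psi^P_m|\psi^P_n)_{L^2}\andf
\wh f(n,m,P)\eqdefa\int\cV(n,m,P;g)f(g)\,dg.
$$
They do not change when $P$ is replaced by $P(\cdot+\theta_0)$. The generic representations, which carry the Plancherel measure, are indexed by the set~$\cP_{N,D}$ of polynomials of degree exactly~$N$ such that $P^{(N-1)}(0)\cdot P^{(N)}=0$. The frequency set is $\wt G_{N,D}\eqdefa\N^2\times\cP_{N,D}$.

For the Engel group we write
$$
P(\theta)=\frac\lam2\theta^2-\frac\nu\lam\andf
\wt\EE=\{(n,m,\nu,\lam)\in\N^2\times\R\times(\R\setminus\{0\})\}.
$$
This is the frequency set of~\cite{BBGL}. We endow it with the distance $\wh d_\EE(\wh g,\wh g')\eqdefa|\iota(\wh g)-\iota(\wh g')|_1$, where
$$
\iota(n,m,\nu,\lam)\eqdefa\Bigl(\lam,\ \nu,\ \arctan\frac\nu{|\lam|},\ E_m(P),\ m-n,\ (-1)^m,\ \sgn\lam\Bigr)\in\R^7.
$$

\begin{proposition}\label{completion}
{\sl The completion of $(\wt\EE,\wh d_\EE)$ is $\wh\EE=\wt\EE\cup\wh\EE_1\cup\wh\EE_0$, where
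$$
\begin{aligned}
\wh\EE_1&\eqdefa\{(n,m,\beta,\varsigma):\ n,m\in\N,\ \beta>0,\ \varsigma=\pm1\},\\
\wh\EE_0&\eqdefa\{(r,\kappa,k,\epsilon,\varsigma):\ r\ge0,\ -r\le\kappa\le+\infty,\ k\in\Z,\ \epsilon=\pm1,\ \varsigma=\pm1\}.
\end{aligned}
$$
The distance is extended by setting
$$
\begin{aligned}
\iota(n,m,\beta,\varsigma)&=\bigl(0,\ \beta^2/2,\ \pi/2,\ (2\lfloor m/2\rfloor+1)\beta,\ m-n,\ (-1)^m,\ \varsigma\bigr)&&\hbox{on }\wh\EE_1,\\
\iota(r,\kappa,k,\epsilon,\varsigma)&=(0,\ 0,\ \arctan\kappa,\ r^2,\ k,\ \epsilon,\ \varsigma)&&\hbox{on }\wh\EE_0.
\end{aligned}
$$
Closed bounded subsets of~$\wh\EE$ are compact.}
\end{proposition}

On all of~$\wh\EE$ we denote by $k$ and~$\epsilon$ the fifth and sixth components of~$\iota$. We put $k^*\eqdefa k/2$ if $k$ is even, and $k^*\eqdefa(k+\epsilon)/2$ if $k$ is odd. Thus $k^*=\lfloor m/2\rfloor-\lfloor n/2\rfloor$ on $\wt\EE\cup\wh\EE_1$.

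For $r>0$ and $\kappa$ in $(-r,+\infty]\setminus\{r\}$, let $\varphi$ solve the pendulum equation
\begin{equation}\label{pendulum}
\ddot\varphi=-\frac r{2(\kappa+r)}\sin\varphi,\qquad\varphi(0)=0,\quad\dot\varphi(0)=1.
\end{equation}
The pendulum oscillates if $\kappa<r$ and rotates if $\kappa>r$. With $T$ the least period of~$e^{i\varphi}$, we set
\begin{equation}\label{Kpend}
\cK_\ell(g)\eqdefa\frac1T\int_0^Te^{ir(x\sin\varphi(\tau)+y_0\cos\varphi(\tau))}e^{-2i\pi\ell\tau/T}\,d\tau,\qquad\ell\in\Z.
\end{equation}
The following is our main result.

\begin{theorem}\label{thE}
{\sl For each $g$ in~$\EE$, the kernel $\cV(\cdot\,;g)$ extends continuously to~$\wh\EE$, and the Fourier transform is a bounded map from~$L^1(\EE)$ to~$\cC_0(\wh\EE)$. At the points of~$\wh\EE_1$ where $\varsigma=1$, the kernel is
\begin{equation}\label{V1}
\cV=\tfrac12\bigl(V+(-1)^{k+k^*}\overline V\bigr)\with
V=\int_\R e^{i\beta(y_0\theta+y_1)}H_{\lfloor m/2\rfloor,\beta}(\theta+x)H_{\lfloor n/2\rfloor,\beta}(\theta)\,d\theta.
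\end{equation}
At the points of~$\wh\EE_0$ where $\varsigma=1$, it is
\begin{equation}\label{V0}
\cV=\begin{cases}
\cK_k&\hbox{if }|\kappa|<r,\\
\frac12\bigl(\cK_{k^*}+(-1)^k\cK_{-k^*}\bigr)&\hbox{if }\kappa>r>0,\\
\delta_{k,0}\,e^{-i\kappa y_0}&\hbox{if }|\kappa|=r,\\
\delta_{k,0}&\hbox{if }r=0.
\end{cases}
\end{equation}
For $\varsigma=-1$ one takes the complex conjugates.}
\end{theorem}

\begin{remark}
{\sl If $\kappa=+\infty$ then $\varphi(\tau)=\tau$, and \eqref{Kpend} is the kernel~\eqref{KBCD} for $d=1$, in other coordinates. The three quantities $\nu/|\lam|$, $m-n$ and $(-1)^m$ are all needed in the distance. Indeed, for $k=0$ the kernel goes from $e^{iry_0}$ to~$e^{-iry_0}$ as $\kappa$ goes from $-r$ to~$r$. Its value at the identity is~$\delta_{k,0}$. For $r>0$, $\kappa=+\infty$ and $k=1$, it vanishes identically if and only if $\epsilon=-1$.}
\end{remark}

\begin{remark}
{\sl No H\"older estimate like~\eqref{holder} holds on~$\wh\EE$. Take a Schwartz function~$f$ such that $\int e^{i(x\xi_1+y_0\xi_2)}f\,dg=\xi_1^2$ on the unit circle. Then $\wh f(1,\kappa,0,1,1)$ vanishes at $\kappa=1$. For $\kappa>1$ close to~$1$ it equals $T^{-1}\int_0^T\sin^2\varphi\,d\tau\ge c/T$, and $T=O(|\log(\kappa-1)|)$.}
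\end{remark}

The \emph{Cartan group}~$\mathbb F$ is the free Carnot group of step three with two generators. Let $\Pi:\mathbb F\to\EE$ be the quotient map, and let $R_\alpha$ be the automorphism which rotates the generators by the angle~$\alpha$. It preserves the sub-Laplacian and rotates the two-dimensional center. The irreducible representations which are nontrivial on the center are therefore the $U^P\circ\Pi\circ R_\alpha$ with $\lam>0$.

\begin{cor}\label{cartan}
{\sl The Fourier transform of the Cartan group extends to a bounded map from $L^1(\mathbb F)$ to $\cC_0(\wh\EE^+\times\R/2\pi\Z)$, where $\wh\EE^+$ is the closure of $\{\lam>0\}$ in~$\wh\EE$. Its kernel at~$(\wh g,\alpha)$ is $\cV(\wh g;\Pi R_\alpha\,\cdot\,)$.}
\end{cor}

The two kinds of kernels in Theorem~\ref{thE} suffice to describe the limits in any step. Given a nonconstant polynomial $Q:\R\to\R^D$ of degree at most~$N$, consider the system
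\begin{equation}\label{flow}
\dot t=-\xi,\qquad\dot\xi=Q(t)\cdot Q'(t),
\end{equation}
which preserves the energy $\xi^2+|Q(t)|^2$. We count equilibria among its periodic solutions. A \emph{classical kernel} is a function of the form
$$
g\longmapsto\frac1T\int_0^Te^{i(x\xi(\tau)+y_0\cdot Q(t(\tau)))}e^{-2i\pi\ell\tau/T}\,d\tau,
$$
where $\ell$ is an integer and $(t,\xi)$ is a $T$-periodic solution of~\eqref{flow}. A \emph{quantum kernel} is a function $\cV(n,m,Q;\cdot)$.

\begin{theorem}\label{thJ}
{\sl Every sequence in~$\wt G_{N,D}$ has a subsequence along which
$$
\wh f(n,m,P)\longrightarrow\sum_{j=1}^Nc_j\int\Theta_j(g)f(g)\,dg\quad\hbox{for all $f$ in }L^1(G_{N,D}),
$$
where $\sum|c_j|\le1$ and each $\Theta_j$ is a classical or a quantum kernel.}
\end{theorem}

It remains to see whether a distance like $\wh d$ or~$\wh d_\EE$ can control the coefficients~$c_j$. Let $\|P\|$ be the largest norm of a coefficient of~$P$, and put $\Lambda(P)\eqdefa1+\|P\|+|P^{(N)}|^{-1}$.

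\begin{definition}
{\sl A distance $\rho$ on~$\wt G_{N,D}$ is \emph{tame} if, for each $(n,m)$, there are positive constants $C$ and~$\alpha$ such that, for all $P_1,P_2$ in~$\cP_{N,D}$,
$$
\rho\bigl((n,m,P_1),(n,m,P_2)\bigr)\le C\bigl(\Lambda(P_1)+\Lambda(P_2)\bigr)^C\|P_1-P_2\|^\alpha.
$$}
\end{definition}

No uniformity in $(n,m)$ is required. The distance $\wh d$ on~$\wt\HH^1$ is clearly tame, and so is~$\wh d_\EE$ (see the appendix).

\begin{theorem}\label{thT}
{\sl The set $\wt G_{N,D}$ has a tame distance for which the Fourier transform maps $L^1$ to the space~$\cC_0$ of the completion if and only if $N=1$ or $(N,D)=(2,1)$. In all other cases, there is $f$ in $\cC_c^\infty(G_{N,D})$ such that $\wh f$ is not uniformly continuous for any tame distance.}
\end{theorem}

We do not determine the exact modulus of continuity on~$\wh\EE$, nor which sums occur in Theorem~\ref{thJ} for the larger groups.

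\medbreak
The paper is organized as follows. Theorem~\ref{thH} is proved in Section~\ref{s:H}, by showing that the shift $(n,m)\mapsto(n+1,m+1)$ acts on the kernel almost as a dilation.

Section~\ref{s:J} contains the proof of Theorem~\ref{thJ}. We split the line into at most $N$ potential wells, each with its own scale; similar rescalings of sequences of polynomials are used in~\cite{ALS,LT}. The wells where the scale degenerates are handled with semiclassical measures. That matrix coefficients should tend to Fourier coefficients along classical orbits is the correspondence principle of quantum mechanics (see~\cite{Zel} for a version on compact manifolds).

In Section~\ref{s:E} we identify these limits exactly for the Engel group, using the parity of the eigenfunctions and the number of their zeros. The concentration that occurs at $\kappa=r$ is the phenomenon studied in~\cite{CP}.

Theorem~\ref{thT} is proved in Section~\ref{s:T}. It rests on the instability of eigenfunctions in two resonant wells, which goes back to~\cite{JMS,Simon4}. The appendix contains the form of the WKB approximation that we need.

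\section{The modulus of continuity on the Heisenberg group}\label{s:H}

Since $\cW$ is a tensor product, we start in dimension one. Let $a=(z+\partial_z)/\sqrt2$, so that $aH_n=\sqrt n\,H_{n-1}$ and $a^*H_n=\sqrt{n+1}\,H_{n+1}$. Put
$$
B\eqdefa a^*-a,\quad S\eqdefa a^*+a,\quad\cN\eqdefa a^*a,\quad\Gamma\eqdefa e^{\sigma B}\andf
u_{n,m}(\sigma)\eqdefa(\Gamma H_m|H_n).
$$
The operator $\Gamma$ is a translation, so $u_{n,m}$ is real and bounded by~$1$. By its definition, $\cW(\wh w,Y)$ equals $(e^{\zeta a^*-\bar\zeta a}H_m|H_n)$ with $\zeta=\sqrt{2|\lam|}\,(y+i\eta\sgn\lam)$. Conjugating by $e^{i\cN\arg\zeta}$, we get
\begin{equation}\label{Wu}
\cW(\wh w,Y)=e^{i(n-m)\sgn(\lam)\arg(y+i\eta)}\,u_{n,m}\bigl(\sqrt{2|\lam|}\,|Y|\bigr).
\end{equation}
The $u_{n,m}$ are Laguerre functions. For fixed~$m-n$, their approximation by Bessel functions is classical~\cite[Chapter~VIII]{Sz}. The point of the next lemma is that its constants do not depend on $m-n$.

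\begin{lemma}\label{shift}
{\sl Fix $k$ in~$\Z$. For $m-n=k$, put $M\eqdefa n+m+1$ and $v_M(\tau)\eqdefa u_{n,m}(\tau/\sqrt M)$. Then $|v_M'|\le1$ and, for $\tau\ge0$,
$$
|v_M(\tau)-v_{M'}(\tau)|\le(\tau+2\tau^2)\Bigl|\frac1M-\frac1{M'}\Bigr|.
$$}
\end{lemma}

\begin{proof}
Write $u=u_{n,m}$. We have $\|BH_n\|^2=\|SH_n\|^2=2n+1$ and $\|S^2H_n\|^2=6n^2+6n+3\le4(2n+1)^2$. As $B$ is skew-adjoint and commutes with~$\Gamma$, it may be put on either Hermite function. Hence
\begin{equation}\label{uder}
|u'|\le\sqrt{2\min(n,m)+1}\le\sqrt M\andf|u''|\le\sqrt{(2n+1)(2m+1)}\le M.
\end{equation}
In particular $|v'_M|\le1$.

The relations $a\Gamma=\Gamma(a+\sigma)$ and $a^*\Gamma=\Gamma(a^*+\sigma)$ give $[\cN,\Gamma]=\frac\sigma2(S\Gamma+\Gamma S)$. Since $[\cN,S]=B$,
$$
[\cN,[\cN,\Gamma]]=\sigma B\Gamma+\frac{\sigma^2}4(S^2\Gamma+2S\Gamma S+\Gamma S^2).
$$
Taking matrix coefficients, we obtain
\begin{equation}\label{k2}
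k^2|v_M(\tau)|\le\tau+2\tau^2.
\end{equation}
The same relations give $2a\Gamma a^*=(\cN+1)\Gamma+\Gamma(\cN+1)+\sigma B\Gamma-\sigma^2\Gamma$. With $L=M+1$ and $u_+=u_{n+1,m+1}$, this reads
$$
\sqrt{1-k^2/L^2}\;u_+(\sigma)=u(\sigma)+\frac\sigma Lu'(\sigma)-\frac{\sigma^2}Lu(\sigma).
$$
Take $\sigma=\tau/\sqrt{L+1}$, so that $u_+(\sigma)=v_{M+2}(\tau)$. Taylor's formula, \eqref{uder} and~\eqref{k2} yield
$$
\bigl|u_+(\sigma)-u(\sigma+\sigma/L)\bigr|\le\frac{k^2}{L^2}|u_+(\sigma)|+\frac{\sigma^2}L+\frac{M\sigma^2}{2L^2}\le\frac{\tau+4\tau^2}{L^2}.
$$
Now $u(\sigma+\sigma/L)=v_M(\tau\sqrt{1-L^{-2}})$, which differs from $v_M(\tau)$ by at most~$\tau/L^2$. Therefore
$$
|v_{M+2}(\tau)-v_M(\tau)|\le\frac{2\tau+4\tau^2}{(M+1)^2}\le(\tau+2\tau^2)\Bigl(\frac1M-\frac1{M+2}\Bigr),
$$
and the lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thH}]
With $\e=\tau|1/M-1/M'|^{1/2}$, the lemma bounds $|v_M(\tau)-v_{M'}(\tau)|$ by $\min(2,\e+2\e^2)\le3\e$. Hence
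\begin{equation}\label{vv}
|v_M(\tau)-v_{M'}(\tau')|\le|\tau-\tau'|+3\tau|1/M-1/M'|^{1/2}.
\end{equation}
By density, it suffices to prove the upper bound for $\wh w,\wh w'$ in~$\wt\HH^d$. As $\delta<1$, we have $m-n=m'-n'$. Fix a coordinate~$j$ and put
$$
\delta_j=|\lam(n_j+m_j)-\lam'(n_j'+m_j')|+2|\lam-\lam'|,\quad M=n_j+m_j+1,\quad\tau=\sqrt{2|\lam|M}\,|Y_j|,
$$
and likewise for $M'$ and~$\tau'$. Then $|\lam M-\lam'M'|+|\lam-\lam'|\le\delta_j$.

If $\lam\lam'>0$, the phases in~\eqref{Wu} agree. Moreover $|\tau-\tau'|^2\le2\delta_j|Y_j|^2$, and
$$
\tau^2\Bigl|\frac1M-\frac1{M'}\Bigr|=2|Y_j|^2\Bigl|\lam-\lam'+\frac{\lam'M'-\lam M}{M'}\Bigr|\le2\delta_j|Y_j|^2.
$$
By~\eqref{vv}, the $j$-th factors of $\cW(\wh w,Y)$ and $\cW(\wh w',Y)$ differ by at most $4\sqrt{2\delta_j}\,|Y_j|$. If $\lam\lam'<0$, then $|\lam|M+|\lam'|M'\le\delta_j$. The two factors are within $\tau$ and~$\tau'$ of their common value at $Y_j=0$, so the same bound holds. All factors have modulus at most~$1$, and $\sum\delta_j\le2d\delta$. The upper bound in~\eqref{modulus} now follows from the Cauchy--Schwarz inequality and from $|e^{is\lam}-e^{is\lam'}|\le\delta|s|$.

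For the lower bound, let $\lam>0$. The point $(0,0,\lam)$ is at distance~$\lam$ from the boundary point $(0,0)$, and the kernels at these points are $e^{\lam(is-|Y|^2)}$ and~$1$. Since $|e^z-1|\ge|z|/4$ for $|z|\le1$, a suitable $\lam\le\delta$ gives the lower bound $\frac14\min(1,\delta|s|)$. Next, let $e_j$ be the $j$-th basis vector. The point $(e_j,0,\lam)$ is at distance~$2\lam$ from the boundary point $(0,-e_j)$, where the kernel vanishes, and
\begin{equation}\label{first}
\Theta((e_j,0,\lam),w)=\sqrt{2\lam}\,(y_j+i\eta_j)\,e^{\lam(is-|Y|^2)}.
\end{equation}
Choosing $j$ with $|Y_j|\ge|Y|/\sqrt d$, and $\lam=\min(\delta/2,|Y|^{-2})$, gives the lower bound $c_d\min(1,\sqrt\delta\,|Y|)$. This proves~\eqref{modulus}, and \eqref{holder} follows because $|\Theta|\le1$.

If \eqref{holder} held with an exponent~$\gamma$, the supremum in~\eqref{modulus} would be at most $C\delta^\gamma(1+|Y|+|s|^{1/2})^\alpha$. Taking $s=0$ and $|Y|=\delta^{-1/2}$ forces $\gamma\le\alpha/2$. Finally, let $f$ in~$\cC_c^\infty$ satisfy $\int(y_1-i\eta_1)f\,dw=1$. By~\eqref{first}, $\wh f_\HH(e_1,0,\lam)\sim\sqrt{2\lam}$ as $\lam\to0^+$, which proves the last assertion.
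\end{proof}

\section{Limits of the Fourier kernel in arbitrary step}\label{s:J}

From now on $P$, $n$ and $m$ are the terms of sequences whose index is not written, and we abbreviate $E_m(P)$ and $\psi_m^P$ to $E_m$ and~$\psi_m$. Recall that $L_P$ is essentially self-adjoint on~$\cC_c^\infty(\R)$, and that $\psi_m$ is a Schwartz function with exactly $m$ zeros. We shall use three elementary facts. The first is
\begin{equation}\label{energy}
\|\psi_m'\|_{L^2}^2+\|P\psi_m\|_{L^2}^2=E_m.
\end{equation}
Next, $(\psi_m\psi_m')'=\psi_m'^2+(|P|^2-E_m)\psi_m^2$, so that
\begin{equation}\label{sign}
\psi_m\psi_m'\ \hbox{ is increasing on every interval where }\ |P|^2>E_m.
\end{equation}
In particular, if $|P|^2>E_m$ on $(\theta_0,\infty)$, then $\psi_m>0>\psi_m'$ on $[\theta_0,\infty)$. Lastly, $\Delta\cV=-E_m\cV$ and $\wt\Delta\cV=-E_n\cV$, where $\wt\Delta$ is the right-invariant sub-Laplacian. Integrating by parts against test functions and using the density of these in~$L^1$, we get
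\begin{equation}\label{decay}
\wh f(n,m,P)\to0\quad\hbox{if }E_m+E_n\to\infty,\quad\hbox{for all $f$ in }L^1.
\end{equation}

\begin{definition}
{\sl A \emph{system of wells} for the sequence~$P$ is a finite family of sequences $(\theta_i,h_i)$ in $\R\times(0,\infty)$ such that:
\begin{itemize}
\item each $h_i$ has a finite limit;
\item each $Q_i(t)\eqdefa P(\theta_i+t/h_i)$ converges to a nonconstant polynomial~$Q_{i,\infty}$;
\item for each~$R$, the intervals $I_i(R)\eqdefa\{h_i|\theta-\theta_i|\le R\}$ are eventually disjoint.
\end{itemize}
Let $O(R)$ be the complement of $\bigcup_iI_i(R)$. The system \emph{captures} a sequence~$\psi$ of normalized eigenfunctions if $\lim_{R\to\infty}\limsup\int_{O(R)}\psi^2=0$.}
\end{definition}

By~\eqref{energy}, a system of wells captures every sequence with bounded eigenvalues as soon as
\begin{equation}\label{confine}
\lim_{R\to\infty}\liminf\ \inf_{O(R)}|P|=\infty.
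\end{equation}

\begin{lemma}\label{wells}
{\sl Assume that $E_0(P)\le E^*$ for a constant~$E^*$. After extraction, there is a nonempty system of wells which captures all sequences of eigenfunctions with eigenvalues at most~$E^*$, and which satisfies
$$
\sum_i\deg Q_{i,\infty}\le N\andf h_i=h_P(\theta_i),\quad\hbox{where}\quad h_P\eqdefa\max_{1\le l\le N}|P^{(l)}|^{1/l}.
$$}
\end{lemma}

\begin{proof}
The set $\Omega=\{|P|^2\le E^*+1\}$ is nonempty and has at most $N$ components. We may assume that their number is constant. Pick $\theta_i$ in the $i$-th component and put $h_i=h_P(\theta_i)$. Then $Q_i(0)$ is bounded and $h_{Q_i}(0)=1$. After extraction, $Q_i$ thus tends to a nonconstant polynomial. Hence the $i$-th component eventually lies in $I_i(R_0)$ for a fixed~$R_0$.

We have $h_P(\theta_i+t/h_i)=h_ih_{Q_i}(t)$, and $h_{Q_{i,\infty}}$ is continuous and positive. So $h_P$ is comparable to~$h_i$ on $I_i(R)$, with constants depending on~$R$. Suppose that $I_i(R)$ and $I_{i'}(R)$ meet along a subsequence, for some~$R$ and $i\ne i'$. Along it, $h_i$ and~$h_{i'}$ are comparable, and $I_{i'}(R_0)\subset I_i(R')$ for a fixed~$R'$. We then delete~$i'$ and enlarge~$R_0$. After finitely many steps the disjointness condition holds, and still $\Omega\subset\bigcup I_i(R_0)$.

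The complex discs with diameters $I_i(R)$ are then eventually disjoint. By Hurwitz's theorem, for $R$ large the $i$-th disc eventually contains $2\deg Q_{i,\infty}$ roots of the polynomial $P\cdot P$. This gives the bound on the degrees.

We may assume that each $h_i$ converges in $[0,\infty]$. Delete the indices for which $h_i\to\infty$, and let $J$ be the union of the corresponding intervals~$I_i(R_0)$. The measure of~$J$ tends to~$0$. Let $\psi$ be a normalized eigenfunction with eigenvalue $E\le E^*$. It is bounded in~$H^1$, hence in~$L^\infty$, so $\int_J\psi^2\to0$. For $R\ge2R_0$, take a function $0\le\chi\le1$ which vanishes on the remaining $I_i(R/2)$, equals $1$ on~$O(R)$, and satisfies $|\chi'|\le C/R$. The identity
$$
\int|(\chi\psi)'|^2+\int(|P|^2-E)\chi^2\psi^2=\int\chi'^2\psi^2
$$
gives $\int\chi^2\psi^2\le C^2R^{-2}+(E^*+1)\int_J\psi^2$. So $\psi$ is captured. In particular, at least one index remains.
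\end{proof}

Let $(\theta_i,h_i)$ be a well. Omitting the index~$i$ on $h$ and~$Q$, we put
\begin{equation}\label{rescale}
u(t)\eqdefa h^{-1/2}\psi_m(\theta_i+t/h)\andf v(t)\eqdefa h^{-1/2}\psi_n(\theta_i+t/h).
\end{equation}
These are normalized eigenfunctions of $L\eqdefa-h^2\partial_t^2+|Q|^2$. For a bounded function~$\chi$, let
\begin{equation}\label{Ichi}
\cI(\chi;g)\eqdefa\int_\R\chi(t)\exp\Bigl(i\sum_{l=0}^Nh^l\,y_l\cdot Q^{(l)}(t)\Bigr)u(t+hx)v(t)\,dt,
\end{equation}
so that $\cI(1;g)=\cV(n,m,P;g)$.

\begin{lemma}\label{classical}
{\sl Assume that $h\to0$, that $E_m\to E$ and that $E_n$ is bounded. After extraction, there are finite measures $\mu_u,\mu_v\ge0$ and a complex measure~$\sigma$ on~$\R^2$, with $|\sigma|(\R^2)^2\le\mu_u(\R^2)\mu_v(\R^2)$, such that for $\chi$ in $\cC_c^\infty(\R)$ and all~$g$,
$$
\int\chi u^2\to\int\chi(t)\,d\mu_u,\quad\int\chi v^2\to\int\chi(t)\,d\mu_v,\quad
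\cI(\chi;g)\to\int\chi(t)e^{i(x\xi+y_0\cdot Q_\infty(t))}d\sigma.
$$
System~\eqref{flow} for $Q_\infty$ has at most $\deg Q_\infty$ periodic orbits of energy~$E$, and they carry $\mu_u$ and~$\sigma$. On each of them, $\mu_u$ is a multiple of~$d\tau$, and $\sigma$ is a multiple of $e^{-2i\pi\ell\tau/T}d\tau$ for some integer~$\ell$. If $n=m$ then $\sigma=\mu_u$. If $|E_m-E_n|/h\to\infty$ then $\sigma=0$.}
\end{lemma}

\begin{proof}
Let $b^w$ be the $h$-Weyl quantization of $b$ in $\cC_c^\infty(\R^2)$. We use the existence of matrix-valued semiclassical measures (see~\cite{GMMP}, or~\cite[Chapter~5]{Zw} and polarization). After extraction, $(b^wu|u)$, $(b^wv|v)$ and $(b^wu|v)$ tend, for all~$b$, to the integrals of~$b$ against finite measures $\mu_u$, $\mu_v$ and~$\sigma$. These are the entries of a nonnegative Hermitian matrix, whence the bound on~$|\sigma|$. By~\eqref{energy}, $hu'$ and $hv'$ are bounded in~$L^2$, so inserting a frequency cutoff $|\xi|\lesssim R$ changes the three integrals by~$O(1/R)$. This gives the three limits.

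Since $(b^w(L-E_m)u|v)=0$, the measure $\sigma$ is carried by the compact set $\Sigma=\{\xi^2+|Q_\infty|^2=E\}$. Let $Z$ be the vector field of~\eqref{flow} for~$Q_\infty$. The symbolic calculus applies uniformly, because the coefficients of~$Q$ converge. It gives
$$
i\,\frac{E_m-E_n}{2h}(b^wu|v)=-\frac i{2h}([L,b^w]u|v)\longrightarrow\int Zb\,d\sigma.
$$
So $\sigma=0$ if $|E_m-E_n|/h\to\infty$. Otherwise we may assume that $(E_m-E_n)/(2h)$ tends to a real number~$\omega$. The flow at time~$\tau$ then multiplies $\sigma$ by~$e^{i\omega\tau}$, and $|\sigma|$ is invariant.

The set $\Sigma$ is a finite union of orbits. A nonperiodic orbit is a disjoint union of infinitely many translates of one arc, so it has zero mass for any finite invariant measure. On a periodic orbit, $\sigma$ is a multiple of $e^{-i\omega\tau}d\tau$, and it vanishes unless $\omega T\in2\pi\Z$. The same argument applies to~$\mu_u$, with $\omega=0$. Finally, each periodic orbit accounts for two simple roots or one multiple root of $|Q_\infty|^2-E$, which bounds the number of such orbits.
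\end{proof}

\begin{proof}[Proof of Theorem~\ref{thJ}]
If $E_m+E_n$ is unbounded, we use~\eqref{decay} and take all $c_j=0$. Otherwise we may assume that $E_m$ and~$E_n$ converge, and we apply Lemma~\ref{wells}. Let $\chi_R=\chi(\cdot/R)$, where $0\le\chi\le1$ is a test function equal to~$1$ on $[-1,1]$. Since $\psi_n$ is captured,
$$
\lim_{R\to\infty}\limsup\Bigl|\cV(n,m,P;g)-\sum_i\cI_i(\chi_R;g)\Bigr|=0.
$$
We compute $\lim_{R\to\infty}\lim\cI_i(\chi_R;\cdot)$ for each well.

If $h_i\to0$, Lemma~\ref{classical} shows that this limit is a combination of at most $\deg Q_{i,\infty}$ classical kernels. The moduli of the coefficients add up to~$|\sigma|(\R^2)$.

If $h_i$ has a positive limit, then $P(\theta_i+\cdot)$ tends to a nonconstant polynomial~$P_i$. The functions $\psi_m(\theta_i+\cdot)$ and $\psi_n(\theta_i+\cdot)$ are bounded in~$H^1$. After extraction they converge locally uniformly to $L^2$ solutions of the limit equations, that is, to $\alpha\psi^{P_i}_q$ and $\alpha'\psi^{P_i}_{q'}$ for some real $\alpha,\alpha'$ and some integers~$q,q'$. The limit is $\alpha\alpha'\,\cV(q',q,P_i;\cdot)$.

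There are thus at most $N$ terms in all. Let $A_i$ and $A_i'$ be the iterated limits of $\int\chi_Ru^2$ and $\int\chi_Rv^2$ in the $i$-th well. In both cases the moduli of the coefficients of that well add up to at most $(A_iA_i')^{1/2}$. By disjointness, $\sum A_i\le1$ and $\sum A_i'\le1$, so $\sum|c_j|\le1$. The kernels are bounded by~$1$ and converge pointwise, and we conclude by dominated convergence.
\end{proof}

When all the scales equal~$1$, we can also keep track of the indices. The next lemma is a version of the harmonic approximation of~\cite{Simon1}.

\begin{lemma}\label{quantum}
{\sl Let $(\theta_i,1)$ be a system of wells satisfying~\eqref{confine}, with limit polynomials~$P_i$. Let $e_0\le e_1\le\cdots$ be the eigenvalues of $\bigoplus_iL_{P_i}$. For each fixed~$m$, we have $E_m\to e_m$. After extraction,
$$
\psi_m=\sum_i\phi_{m,i}(\cdot-\theta_i)+o(1)\quad\hbox{in }L^2,
$$
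where $(\phi_{m,i})_i$ is a unit eigenvector for~$e_m$, and $\cV(n,m,P;g)\to\sum_i(U^{P_i}_g\phi_{m,i}|\phi_{n,i})$ for fixed $n$ and~$m$.}
\end{lemma}

\begin{proof}
Truncate the first $m+1$ eigenvectors of $\bigoplus L_{P_i}$ and translate them into the wells. The min-max principle gives $\limsup E_m\le e_m$. So $\psi_0,\dots,\psi_m$ are bounded in~$H^1$ and are captured. Any subsequence therefore has a further subsequence along which $E_0,\dots,E_m$ converge and the stated decompositions hold. The limits are $m+1$ orthonormal eigenvectors of $\bigoplus L_{P_i}$, with eigenvalues at most $\lim E_m$. Hence $\lim E_m\ge e_m$. The last assertion follows because $U_g^{P(\theta_i+\cdot)}$ tends strongly to~$U_g^{P_i}$ and the wells move apart.
\end{proof}

If $P$ tends to a polynomial of the same degree, the lemma applies with the single well $(0,1)$, and \eqref{sign} fixes the sign of the limit of~$\psi_m$. Thus $E_m(P)$ and $\cV(n,m,P;g)$ are continuous functions of $P$ in~$\cP_{N,D}$.

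\section{Computing the kernel on the Engel group}\label{s:E}

Changing $\lam$ into~$-\lam$ changes $P$ into~$-P$ and conjugates~$\cV$. So we assume that $\lam>0$. As $P$ is even, $\psi_m$ has the parity of~$m$ and has $\lfloor m/2\rfloor$ positive zeros. Moreover
\begin{equation}\label{casimir}
P''=\lam\andf P'^2=2\nu+2\lam P.
\end{equation}
If $E_m$ is bounded, then so are $\lam$ and~$\nu$. Indeed, Lemma~\ref{wells} provides, in any subsequence, points at which $P$, $P'$ and $P''$ stay bounded. Also, $P\ge-\nu/\lam$ and \eqref{energy} imply that $\nu/\lam\ge-\sqrt{E_m}$. It is therefore enough to study sequences such that
\begin{equation}\label{seq}
\lam\to\lam_\infty,\qquad\nu\to\nu_\infty,\qquad E_m\to r^2\andf\nu/\lam\to\kappa\in[-r,+\infty].
\end{equation}
Note that $\nu_\infty\ge0$ if $\lam_\infty=0$.

\begin{proposition}\label{limits}
{\sl Consider a sequence in~$\wt\EE$ which satisfies~\eqref{seq}.
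\begin{itemize}
\item[(a)] If $m-n$ and $(-1)^m$ are constant, the sequence converges to a point of~$\wh\EE$. For each~$g$, the kernel converges to its value at that point, given by \eqref{V1} or~\eqref{V0} if the point is not in~$\wt\EE$.
\item[(b)] If $E_n$ is bounded and $|m-n|\to\infty$, the kernel tends to~$0$ for each~$g$.
\end{itemize}
Furthermore, every point of $\wh\EE_1\cup\wh\EE_0$ is a limit of points of~$\wt\EE$.}
\end{proposition}

\begin{proof}
We distinguish four cases.

\medbreak\noindent\emph{Case 1: $\lam_\infty>0$.}
By the remark following Lemma~\ref{quantum}, each eigenvalue converges to the corresponding eigenvalue of the limit operator. So $m$ is eventually constant, (a) holds by continuity, and the situation in~(b) does not occur.

\medbreak\noindent\emph{Case 2: $\lam_\infty=0$ and $\nu_\infty=\beta^2/2$ with $\beta>0$.}
The roots of~$P$ are $\pm\theta_1$, with $\theta_1=\sqrt{2\nu}/\lam$, and $|P(\theta)|\ge\sqrt{\nu/2}\,\dist(\theta,\{\pm\theta_1\})$. Lemma~\ref{quantum} applies with the wells $(\pm\theta_1,1)$ and the limit polynomials~$\pm\beta\theta$. Hence $E_l\to(2\lfloor l/2\rfloor+1)\beta$ for each fixed~$l$. It follows that $m$ is eventually constant in~(a), that the situation in~(b) does not occur, and that every point of~$\wh\EE_1$ is a limit.

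Both profiles of~$\psi_m$ are multiples of $H_{q,\beta}$, with $q=\lfloor m/2\rfloor$. Parity and~\eqref{sign} determine the two coefficients:
$$
\psi_m=2^{-1/2}\bigl(H_{q,\beta}(\cdot-\theta_1)+(-1)^{m+q}H_{q,\beta}(\cdot+\theta_1)\bigr)+o(1).
$$
The same holds for~$\psi_n$, and Lemma~\ref{quantum} gives~\eqref{V1}.

\medbreak\noindent\emph{Case 3: $\lam_\infty=\nu_\infty=0$, and $r=0$ or $|\kappa|=r$.}
If $r=0$, then $\psi_m'$ and $P\psi_m$ tend to~$0$ in~$L^2$. The set of those~$g$ for which $\|U^P_g\psi_m-\psi_m\|\to0$ is thus a subgroup containing $\exp(\R X)$ and $\exp(\R Y_{0,1})$. These generate~$\EE$, so the subgroup is~$\EE$.

If $|\kappa|=r>0$, the single well $(0,\sqrt\lam)$ satisfies~\eqref{confine}, with $Q_\infty=t^2/2-\kappa$. The energy level is the curve $\xi^2=t^2(\kappa-t^2/4)$. It consists of the origin, together with two homoclinic loops if $\kappa=r$. By Lemma~\ref{classical} with $n=m$, the measure $\mu_u$ is the unit mass at the origin, and $\cV(m,m,P;g)\to e^{-i\kappa y_0}$. This number has modulus one, so $\|U_g^P\psi_m-e^{-i\kappa y_0}\psi_m\|\to0$.

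In both situations, taking the scalar product with~$\psi_n$ proves (a) and~(b).

\medbreak\noindent\emph{Case 4: $\lam_\infty=\nu_\infty=0$, $r>0$ and $|\kappa|\ne r$.}
Let $\theta_1>0$ be defined by $P(\theta_1)=r$, and put $h\eqdefa P'(\theta_1)=\sqrt{2\nu+2\lam r}$. Then $h\to0$. Since $\kappa>-r$, we have
\begin{equation}\label{hh}
\lam+|\nu|\le Ch^2.
\end{equation}
We use the notation \eqref{rescale} and~\eqref{Ichi} for the well $(\theta_1,h)$. Here
$$
Q(t)=r+t+\frac{t^2}{4(\nu/\lam+r)}\longrightarrow Q_\infty(t)=r+t+\frac{t^2}{4(\kappa+r)}.
$$
The point $\theta=0$ corresponds to $t^*\eqdefa-2(\nu/\lam+r)$, and $Q$ increases on $(t^*,\infty)$. Put
$$
(J,\varrho,Z_m)\eqdefa\begin{cases}(\R,\ 1,\ m)&\hbox{if }\kappa<r,\\
\bigl((t^*,\infty),\ 1/2,\ \lfloor m/2\rfloor\bigr)&\hbox{if }\kappa>r.\end{cases}
$$
Then $\int_Ju^2=\varrho$, and $u$ has $Z_m$ zeros in~$J$.

\smallbreak\noindent\emph{The classical motion.}
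Let $[a,0]$ be the component of $\{Q_\infty^2\le r^2\}$ containing~$0$, and put $p\eqdefa(r^2-Q_\infty^2)^{1/2}$ on it. Its endpoints are simple roots of $r^2-Q_\infty^2$, because $-\kappa$ is the only possible critical value of~$Q_\infty$. There is a second component only if $r<\kappa<\infty$, and the two are then strictly separated by $\lim t^*$.

Let $\varphi$ solve~\eqref{pendulum}, and put $\xi=r\sin\varphi$ and $t(\tau)=-\int_0^\tau\xi$. By differentiation we find first that $Q_\infty'(t)=\dot\varphi$, and then that $Q_\infty(t)=r\cos\varphi$. So $(t,\xi)$ is the periodic solution of~\eqref{flow} which lies above $[a,0]$. As $\tau$ goes from $0$ to~$T/2$, the point~$t$ goes from $0$ to~$a$, and
\begin{equation}\label{time}
p(t)=r\sin\varphi(\tau),\qquad\tau=\tau(t)\eqdefa\int_t^0\frac{dt'}{p(t')}.
\end{equation}
The measures $\mathbf 1_Ju^2\,dt$ are tight by~\eqref{energy}; when $\kappa=\infty$, this uses the monotonicity of $Q$ on~$J$. Lemma~\ref{classical} therefore gives
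\begin{equation}\label{density}
\mathbf 1_Ju^2\,dt\longrightarrow\frac{2\varrho}T\,\mathbf 1_{(a,0)}\frac{dt}{p(t)}\quad\hbox{against bounded continuous functions.}
\end{equation}
The same holds for~$v$ if $E_n\to r^2$.

\smallbreak\noindent\emph{The spectrum near~$r^2$.}
Fix $t_0$ in $(a,0)$ with $t_0>\lim t^*$. Let $E=\xi_0^2+Q_\infty(t_0)^2$ with $\xi_0$ real, and let $\chi\neq0$ be a test function. The function $\phi=e^{i\xi_0t/h}\chi((t-t_0)/\sqrt h)$ is supported in $\{\theta>0\}$ and satisfies $\|(L-E)\phi\|=o(\|\phi\|)$. Its even and odd parts with respect to~$\theta$ satisfy the same estimate. Hence every $E$ in a neighborhood of~$r^2$ is a limit of eigenvalues of even index, and also of eigenvalues of odd index.

In particular, the number of eigenvalues in any fixed open subinterval of that neighborhood tends to infinity. So $m\to\infty$, and $E_{m-k}\to r^2$ for each fixed~$k$.

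This construction depends only on $r$ and on the sequence $(\nu,\lam)$. Taking $\nu=\kappa\lam$, or $\nu=\sqrt\lam$ if $\kappa=\infty$, we see that every point of~$\wh\EE_0$ with $r>0$ and $|\kappa|\ne r$ is a limit of points of~$\wt\EE$. Such points are dense in~$\wh\EE_0$, which proves the last assertion of the proposition.

\smallbreak\noindent\emph{The phases.}
Assume that $E_n\to r^2$, as is the case in~(a). We apply Lemma~\ref{wkb} to $u$ and~$v$ on a small neighborhood~$I$ of $[a,0]$. Its sign hypotheses follow from~\eqref{sign}, since $uu'$ and $vv'$ tend to zero at both ends of~$J$. Put $p_m=(E_m-Q^2)_+^{1/2}$ on~$I$. We get constants $c_m>0$ such that, locally uniformly on $(a,0)$,
\begin{equation}\label{uwkb}
u=c_mp^{-1/2}\bigl(\sin S_m+o(1)\bigr)\with S_m(t)\eqdefa\frac\pi4+\frac1h\int_t^{\max I}p_m.
\end{equation}
We also get $h^{-1}\int_Ip_m=\pi(Z_m+1/2)+o(1)$. The same statements hold for $v$ and~$n$. Since $\sin^2S_m$ tends weakly to~$1/2$, comparison with~\eqref{density} shows that $c_m^2$ and $c_n^2$ tend to~$4\varrho/T$.

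Next, we write
$$
p_m-p_n=\frac12\int_{E_n}^{E_m}\mathbf 1_{\{Q^2<E\}}(E-Q^2)^{-1/2}\,dE.
$$
The integrand is bounded by a constant times the inverse square root of the distance to the two roots of $E-Q^2$ in~$I$. Hence it tends to $\mathbf 1_{(a,0)}/p$ in~$L^1(I)$, uniformly for $E$ between $E_n$ and~$E_m$. With $\omega\eqdefa(E_m-E_n)/(2h)$, we deduce that
\begin{equation}\label{phases}
S_m(t)-S_n(t)=\omega\bigl(\tau(t)+o(1)\bigr)\andf
\pi(Z_m-Z_n)+o(1)=\omega\bigl(T/2+o(1)\bigr).
\end{equation}

\smallbreak\noindent\emph{Proof of (a).}
The integer $\ell\eqdefa Z_m-Z_n$ equals $k$ if $\kappa<r$, and $k^*$ if $\kappa>r$. By~\eqref{phases}, $S_m-S_n$ tends to $2\pi\ell\tau/T$. Locally uniformly on $(a,0)$ we have $S_m(t+hx)=S_m(t)-xp(t)+o(1)$, and so
$$
u(t+hx)v(t)=\frac{2\varrho}{Tp}\Bigl(\cos\Bigl(\frac{2\pi\ell\tau}T-xp\Bigr)-\cos(S_m+S_n-xp)\Bigr)+o(1).
$$
The second cosine tends weakly to~$0$. By~\eqref{density} for~$v$ and the Cauchy--Schwarz inequality, the part of~$J$ outside a large compact subset of $(a,0)$ contributes arbitrarily little to $\cI(\mathbf 1_J;g)$. Using~\eqref{time} and the fact that $\varphi$ is odd, we obtain
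$$
\cI(\mathbf 1_J;g)\longrightarrow\frac{2\varrho}T\int_0^{T/2}e^{iry_0\cos\varphi}\cos\Bigl(rx\sin\varphi-\frac{2\pi\ell\tau}T\Bigr)d\tau=\varrho\,\cK_\ell(g).
$$
If $\kappa<r$, this is~\eqref{V0}. If $\kappa>r$, the change of variable $\theta\mapsto-\theta$ on the negative half-line gives
$$
\cV(n,m,P;g)=\cI(\mathbf 1_J;g)+(-1)^k\cI(\mathbf 1_J;\check g)\with\check g\eqdefa(-x,y_0,-y_1,y_2).
$$
As $\cK_\ell(\check g)=\cK_{-\ell}(g)$, we again get~\eqref{V0}.

\smallbreak\noindent\emph{Proof of (b).}
If $\omega$ were bounded along a subsequence, then $E_n$ would tend to~$r^2$ along it, and \eqref{phases} would bound $m-n$. So $|E_m-E_n|/h\to\infty$. By \eqref{casimir} and~\eqref{hh}, all the wells provided by Lemma~\ref{wells} satisfy $h_i\le Ch$. By Lemma~\ref{classical}, none of them contributes to the limit in the proof of Theorem~\ref{thJ}. This applies to every subsequence, so the kernel tends to~$0$.
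\end{proof}

\begin{proof}[Proof of Proposition~\ref{completion} and Theorem~\ref{thE}]
The map $\iota$ is injective on~$\wh\EE$. By Proposition~\ref{limits}, $\iota(\wh\EE)$ is the closure of $\iota(\wt\EE)$ in~$\R^7$. This proves Proposition~\ref{completion}.

By~(a), the extended kernel is at each point of~$\wh\EE$ the limit of its values on the dense subset~$\wt\EE$. So it is continuous. By dominated convergence, $\wh f$ is continuous on~$\wh\EE$, and $|\wh f|\le\|f\|_{L^1}$.

Suppose that $|\wh f|\ge c>0$ along a sequence tending to infinity. We may take this sequence in~$\wt\EE$. By~\eqref{decay}, $E_m$ and~$E_n$ are bounded. Then $\lam$ and~$\nu$ are bounded, so $|m-n|\to\infty$. After extraction, this contradicts~(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cartan}]
The Fourier transform of~$f$ at $(\wh g,\alpha)$ is $\wh{f_\alpha}(\wh g)$, where $f_\alpha\,dg$ is the image of the measure $f\,dg$ under $\Pi R_\alpha$. The map $\alpha\mapsto f_\alpha$ is continuous from the circle to~$L^1(\EE)$. By Theorem~\ref{thE}, the map $\alpha\mapsto\wh{f_\alpha}$ is then continuous from the circle to~$\cC_0(\wh\EE)$, which is the assertion.
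\end{proof}

\section{The case of the other jet groups}\label{s:T}

This section is devoted to the proof of Theorem~\ref{thT}. The case $(N,D)=(2,1)$ follows from Theorem~\ref{thE} and Lemma~\ref{tame}.

If $N=1$, write $P=\lam\theta\,\omega+c$ with $\lam>0$, $|\omega|=1$ and $c\cdot\omega=0$. Then
$$
\cV(n,m,P;g)=e^{ic\cdot y_0}\,\Theta\Bigl((n,m,\lam),\Bigl(-\frac x2,\ \frac{\omega\cdot y_0}2,\ \omega\cdot y_1-\frac{x\,\omega\cdot y_0}2\Bigr)\Bigr),
$$
where $\Theta$ is the kernel of~$\HH^1$. The distance $\wh d+|\omega-\omega'|+|c-c'|$ is tame, and the kernel is continuous on the completion. For $(\omega,c)$ in a compact set, the decay of~$\wh f$ at infinity follows from the case of~$\HH^1$, as in the proof of Corollary~\ref{cartan}. For $|c|\to\infty$ it follows from~\eqref{decay}, since $E_m\ge|c|^2$.

In the remaining cases we construct a family $P_{s,\e}$ with two wells whose energy levels cross as $s$ passes through a value~$s_0$.

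\medbreak\noindent\emph{The family for $N\ge3$.}
Put
$$
P_{s,\e}(\theta)\eqdefa\bigl(\e^{-1}F_s(\e\theta),0,\dots,0\bigr)\with F_s(t)\eqdefa t(t+1)(t-s)(1+\eta t^{N-3}).
$$
A simple real root~$z$ of~$F_s$ gives a well $(z/\e,1)$ with limit polynomial $F_s'(z)\theta$, and thus the levels $(2q+1)|F_s'(z)|$, $q\in\N$. For $\eta=0$ and $s=2$, the slopes at the roots $-1,0,2$ are $3,-2,6$. The list of levels then begins with $2,3,6,6,9$.

Let $z_1=0$ and $z_2=s$, and consider the levels $a_1(s)=3|F_s'(0)|$ and $a_2(s)=F_s'(s)$. Near $s=2$ we have $a_2-a_1=s(s-2)+O(\eta)$ in~$\cC^1$. If $N$ is even, $F_s$ has one more real root, $-\eta^{-1/(N-3)}$, at which the slope tends to infinity as $\eta\to0^+$. We fix $\eta>0$ small. Then $a_2-a_1$ vanishes with positive derivative at some~$s_0$ near~$2$. At $s=s_0$, the common value is a level of multiplicity exactly two, with indices $m=2$ and $m+1$.

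\medbreak\noindent\emph{The family for $N=2$ and $D\ge2$.}
Put
$$
P_{s,\e}(\theta)\eqdefa\bigl(\e^{-1}F_s(\e\theta),\ 1+s\e\theta,\ 0,\dots,0\bigr)\with F_s(t)\eqdefa(t^2-1)/2.
$$
The roots $z_1=-1$ and $z_2=1$ give wells whose lowest levels are $a_1(s)=1+(1-s)^2$ and $a_2(s)=1+(1+s)^2$. The same conclusions hold, with $s_0=0$ and $m=0$.

\medbreak
For both families and $s$ near~$s_0$, the function $|F_s|$ is bounded below by a positive constant times the distance to its real roots. So Lemma~\ref{quantum} applies as $(s,\e)\to(s_0,0)$. It shows that $E_m$ and~$E_{m+1}$ tend to~$a_1(s_0)$, and that the other eigenvalues stay away from this value.

Let $\Theta_i$ be the diagonal quantum kernel attached to the level $a_i(s_0)$ of the well~$z_i$. On $\exp(\R Y_{1,1})$, it is the character of frequency $F_{s_0}'(z_i)$. The two frequencies have opposite signs, so $\Theta_1$ and~$\Theta_2$ are linearly independent. We fix $f$ in~$\cC_c^\infty$ such that
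$$
\int\Theta_1f\,dg=1\andf\int\Theta_2f\,dg=0.
$$

Let $M\ge2$ be an integer. In the variable $t=\theta-z_i/\e$, the operator $L_{P_{s,\e}}$ is a finite sum $L_0+\sum_{l\ge1}\e^lV_l(s,t)$. Here $L_0$ is a harmonic oscillator plus a constant, and the $V_l$ are polynomials. Let $\phi_0$ be a normalized eigenfunction of~$L_0$ for $a_i(s)$. For $1\le l\le M$ we solve
$$
(L_0-a_i(s))\phi_l=\sum_{j=1}^l(a_{i,j}(s)-V_j)\phi_{l-j},\qquad\phi_l\perp\phi_0,
$$
where $a_{i,l}(s)$ is chosen so that the right-hand side is orthogonal to~$\phi_0$. Each $\phi_l$ is a finite combination of eigenfunctions of~$L_0$, and everything depends smoothly on~$s$. Uniformly for $s$ near~$s_0$, we thus have
\begin{equation}\label{quasi}
\|(L_{P_{s,\e}}-A_i)\Phi_i\|\le C\e^{M+1}\with\Phi_i\eqdefa\sum_{l=0}^M\e^l\phi_l,\quad A_i\eqdefa a_i(s)+\sum_{l=1}^M\e^la_{i,l}(s).
\end{equation}

By the implicit function theorem, $A_1=A_2$ at some $s_\e$ which tends to~$s_0$. At $s^\pm\eqdefa s_\e\pm\e^M$ we have $\pm(A_2-A_1)\ge c\e^M$. By~\eqref{quasi}, each $A_i$ is within $O(\e^{M+1})$ of the spectrum, hence of $E_m$ or~$E_{m+1}$. At $s^+$ it follows that $E_m=A_1+O(\e^{M+1})$, and that every other eigenvalue is at distance at least $c\e^M/2$ from~$A_1$. Expanding $\Phi_1$ in the eigenbasis and using~\eqref{quasi} again, we get $\psi_m=\pm\Phi_1+O(\e)$. In the same way, $\psi_m=\pm\Phi_2+O(\e)$ at~$s^-$.

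Let $P^\pm$ be the translate of $P_{s^\pm,\e}$ which belongs to~$\cP_{N,D}$. We have proved that
\begin{equation}\label{jump}
\wh f(m,m,P^+)\to1\andf\wh f(m,m,P^-)\to0\quad\hbox{as }\e\to0.
\end{equation}
The translation is $\e^{-1}$ times an affine function of~$s$. Hence $\Lambda(P^\pm)\le C\e^{-N}$ and $\|P^+-P^-\|\le C\e^{M-1}$. Given a tame distance, we can choose $M$ so large that the distance between the two frequencies in~\eqref{jump} tends to~$0$. So $\wh f$ is not uniformly continuous. A continuous function on a metric space which vanishes at infinity is uniformly continuous, so $\wh f$ has no extension in the space~$\cC_0$ of the completion. Theorem~\ref{thT} is proved.\qed

\begin{remark}
{\sl By Lemma~\ref{quantum}, every limit of $\cV(m,m,P_{s,\e};\cdot)$ as $(s,\e)\to(s_0,0)$ has the form $c\,\Theta_1+(1-c)\Theta_2$ with $0\le c\le1$. By~\eqref{jump} and the intermediate value theorem, every such~$c$ occurs. On the Engel group, parity forces the two wells to have equal weights.}
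\end{remark}

\appendix
\section{Two auxiliary lemmas}

The first lemma is the classical WKB approximation, together with the Bohr--Sommerfeld rule (see e.g.~\cite{Olver}). We include a proof because our potentials depend on~$h$ and satisfy only local assumptions.

\begin{lemma}\label{wkb}
{\sl Let $I$ be a compact interval containing $[a,b]$ in its interior, and let $q_h\to q$ in $\cC^2(I)$ along a sequence $h\to0$. Assume that $q>0$ on $(a,b)$, that $q<0$ on $I\setminus[a,b]$, and that $q'(a)q'(b)\ne0$. Let $a_h<b_h$ be the zeros of~$q_h$, and put $p_h=(q_h)_+^{1/2}$.

Let $u$ be a real solution of $h^2u''+q_hu=0$ on~$I$, with $Z$ zeros. Assume that $uu'>0$ for $t\le a_h$ and that $u>0>u'$ for $t\ge b_h$. Then
$$
\frac1h\int_Ip_h=\pi\Bigl(Z+\frac12\Bigr)+o(1),
$$
and there are constants $c_h>0$ such that, locally uniformly on $(a,b)$,
$$
u(t)=c_h\,p_h(t)^{-1/2}\Bigl(\sin\Bigl(\frac\pi4+\frac1h\int_t^{b_h}p_h\Bigr)+o(1)\Bigr).
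$$}
\end{lemma}

\begin{proof}
On $(a_h,b_h)$ we use the variable $\zeta=h^{-1}\int_t^{b_h}p_h$. It ranges over $(0,A)$, with $A=h^{-1}\int_Ip_h$. The function $w=p_h^{1/2}u$ satisfies
$$
w_{\zeta\zeta}+w=\Psi w\with\Psi=-h^2p_h^{-3/2}(p_h^{-1/2})''.
$$
Let $\delta$ be the distance from~$t$ to $\{a_h,b_h\}$. Then $q_h$ is comparable to~$\delta$, and $\min(\zeta,A-\zeta)$ is comparable to~$\delta^{3/2}/h$. Hence
$$
|\Psi|\le Ch^2q_h^{-3}\le C\min(\zeta,A-\zeta)^{-2}.
$$
Write $w=\rho\sin\phi$ and $w_\zeta=\rho\cos\phi$, with $\rho>0$, $\phi$ continuous, and $0<\phi<\pi$ near $\zeta=0$. Then
$$
\phi_\zeta=1-\Psi\sin^2\phi\andf(\log\rho)_\zeta=\Psi\sin\phi\cos\phi.
$$
So $\phi-\zeta$ and $\log\rho$ vary by $O(1/R)$ on $[R,A-R]$. Moreover $\phi$ crosses the multiples of~$\pi$ only upwards, so $Z\pi<\phi<(Z+1)\pi$ near $\zeta=A$.

Put $\gamma=(h^2/|q_h'(b_h)|)^{1/3}$, and normalize $s\mapsto u(b_h+\gamma s)$ by a positive factor so that its Cauchy data at~$0$ have norm one. Along subsequences it converges in $\cC^1_{\rm loc}$ to a nonzero solution of $v''=sv$ which is nonnegative and nonincreasing on $[0,\infty)$. Such a solution is a positive multiple of the Airy function~$\Ai$. Hence, for fixed~$R$, the angle $\phi(R)$ tends to the corresponding angle for
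$$
w_\infty(\zeta)=\sqrt\pi\,s^{1/4}\Ai(-s),\qquad\zeta=\tfrac23s^{3/2}.
$$
We now use the classical asymptotics of~$\Ai$ (see~\cite[Chapter~11]{Olver}). The function $w_\infty-\sin(\zeta+\pi/4)$ and its derivative tend to~$0$ at infinity, and the $j$-th positive zero of~$w_\infty$ is $(j-1/4)\pi+o(1)$. Therefore $\phi(R)=R+\pi/4+o(1)$, as $h\to0$ and then $R\to\infty$. This proves the formula for~$u$, with $c_h=\rho(A/2)$. It also gives
$$
\phi(A-R)=A-R+\pi/4+o(1).
$$
The same argument at~$a_h$, applied to $(-1)^Zu$ in the variable $A-\zeta$, gives
$$
(Z+1)\pi-\phi(A-R)=R+\pi/4+o(1).
$$
Adding the last two relations, we get $A=\pi(Z+1/2)+o(1)$.
\end{proof}

\begin{lemma}\label{tame}
{\sl The distance $\wh d_\EE$ is tame.}
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be in~$\cP_{2,1}$, and put $\Lambda=\Lambda(P_1)+\Lambda(P_2)$. We have
$$
\lam=P'',\quad\nu=-P''P(0),\quad\nu/|\lam|=-\sgn(\lam)P(0)\andf|\sgn\lam_1-\sgn\lam_2|\le\Lambda|\lam_1-\lam_2|.
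$$
So only the component~$E_m$ of~$\iota$ needs an argument. From $1+\theta^2\le C\Lambda^2(1+|P_1(\theta)|)$ we get the pointwise bound
$$
|P_2|\le|P_1|+C\Lambda^2\|P_1-P_2\|(1+|P_1|).
$$
The min-max principle then gives
$$
\sqrt{E_m(P_2)}\le\sqrt{E_m(P_1)}+C\Lambda^2\|P_1-P_2\|\bigl(1+\sqrt{E_m(P_1)}\bigr),
$$
and the same holds with $P_1$ and~$P_2$ exchanged. With a fixed space of test functions, it also gives $E_m(P_i)\le C_m\Lambda^2$. Hence $|E_m(P_1)-E_m(P_2)|\le C_m\Lambda^4\|P_1-P_2\|$.
\end{proof}

\end{document}
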